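\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{question}{Question}
\newenvironment{Rem}{\begin{rem}\rm}{\end{rem}}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}

\newcommand{\Odd}{\mathrm{Odd}}

\title{Curve systems without even crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove that the maximal size of a system of simple closed curves which are pairwise disjoint or cross an odd number of times grows quadratically with the genus~$g$. Moreover, the maximal number of mod~$2$ homology classes represented by such a system outside a given hyperplane is exactly $4g(g-1)$.
\end{abstract}

\maketitle

\section{Introduction}

Large families of curves on a surface are forced to cross, and one may ask both how often and in what way. By a curve system on the closed orientable surface $\Sigma_g$ of genus $g \geq 2$, we mean a family $\Gamma$ of essential, pairwise non-isotopic simple closed curves. We write $i(\gamma,\delta)$ for the geometric intersection number. Baader, J\"org and Parlier~\cite{BJP}, building on an inequality of Hubard and Parlier~\cite{HP}, showed that the minimal total number of crossings of a system of $[g^{1+\alpha}]$ curves is of order $g^{1+2\alpha}(\log(g))^2$, for fixed $\alpha>0$. We are interested in the exponent $\alpha$ at which individual pairs of curves can no longer cross in a simple manner.

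The classical form of this problem goes back to Juvan, Malni\v{c} and Mohar~\cite{JMM}, and to Farb and Leininger. It asks for the maximal size of a $1$-system, that is, a system whose curves pairwise intersect at most once. Malestein, Rivin and Theran gave quadratic examples and an exponential upper bound~\cite{MRT}. Przytycki solved the analogous problem for arcs exactly, and deduced a cubic bound for closed curves~\cite{Pr}. After improvements by Aougab, Biringer and Gaster~\cite{ABG} and by Greene~\cite{G}, the quadratic bound
$$\#\Gamma \leq 2016\,|\chi(\Sigma_g)|^2+338\,|\chi(\Sigma_g)|$$
was recently obtained by Aougab and Gaster~\cite{AG}. All these polynomial bounds descend from Przytycki's hyperbolic area argument, which needs the intersection numbers to be small.

Our main result shows that their parity alone is responsible for quadratic growth. We call a curve system $\Gamma$ \emph{odd} if $i(\gamma,\delta)$ is zero or odd for all $\gamma,\delta \in \Gamma$, and define
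$$\Odd(g)=\max\{\#\Gamma \mid \Gamma \text{ is an odd curve system on } \Sigma_g\}.$$
No bound on the intersection numbers is assumed.

\begin{theorem}
\label{quadratic}
For all $g \geq 2$,
$$4g(g-1) \leq \Odd(g) \leq 22g^2.$$
\end{theorem}

Every $1$-system is odd, so Theorem~\ref{quadratic} contains the theorem of Aougab and Gaster for closed surfaces, with the coefficient of $g^2$ reduced from $8064$ to $22$. It also shows that $\alpha=1$ is the threshold beyond which even crossings are unavoidable. Indeed, by Tur\'an's theorem, every system of $m$ curves on $\Sigma_g$ contains at least
$$\frac{m^2}{44g^2}-\frac{m}{2}$$
pairs with a positive even intersection number.

Behind Theorem~\ref{quadratic} lies an exact count. It can be viewed as a counterpart, for closed curves, of Przytycki's formula $2|\chi|(|\chi|+1)$ for arcs. We denote by $\F_2$ the field with two elements.

\begin{theorem}
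\label{exact}
Let $g \geq 2$ and let $\phi \in H^1(\Sigma_g;\F_2)$ be non-zero. The curves of an odd system on $\Sigma_g$ represent at most
$$4g(g-1)$$
classes $h \in H_1(\Sigma_g;\F_2)$ with $\phi(h)=1$. For all such $g$ and $\phi$, equality is attained by a $1$-system.
\end{theorem}

By averaging over $\phi$, an odd system represents fewer than $8g(g-1)$ of the $2^{2g}-1$ non-zero homology classes. This is within a factor two of the truth. We do not determine the optimal constant in Theorem~\ref{quadratic}, nor the one for $1$-systems.

The proofs use no hyperbolic geometry. We attach a vector in a twisted homology group to every curve, so that these vectors are linearly independent and span an isotropic subspace. Their independence comes from the fact that generic quantities in characteristic two are linearly independent over the squares. This idea is borrowed from the work of Papadakis and Petrotou on face rings of spheres~\cite{PP}. The use of mod~$2$ homology for counting curves goes back to~\cite{MRT}, and the use of random coverings to~\cite{G}.

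The upper bounds of Theorems~\ref{exact} and~\ref{quadratic} are derived in Sections~\ref{classes} and~\ref{curves}, respectively. The construction needed for both lower bounds follows in Section~\ref{families}.

\section{Bounding the number of homology classes from above}
\label{classes}

We write $[\gamma] \in H_1(\Sigma_g;\F_2)$ for the class of a curve $\gamma$, and $h \cdot h' \in \F_2$ for the intersection form. Thus $[\gamma]\cdot[\delta]$ is the parity of $i(\gamma,\delta)$. Both upper bounds follow from the next statement.

\begin{proposition}
\label{rank}
Let $g \geq 2$, let $\phi \in H^1(\Sigma_g;\F_2)$ be non-zero, and let $\Gamma$ be a curve system on $\Sigma_g$ whose classes $[\gamma]$ are pairwise distinct and satisfy $\phi([\gamma])=1$. Let $E$ be an $r$-dimensional vector space over $\F_2$ with a non-degenerate symmetric bilinear form $B$. Suppose there are vectors $e_\gamma \in E$, for $\gamma \in \Gamma$, with
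$$B(e_\gamma,e_\gamma)=1, \qquad B(e_\gamma,e_\delta)=0 \ \text{ whenever } i(\gamma,\delta)>0.$$
Then $\#\Gamma \leq r(2g-2)$.
\end{proposition}

\begin{proof}
We realise the curves of $\Gamma$ pairwise in minimal position, without triple points, and choose a triangulation of $\Sigma_g$ containing them in its $1$-skeleton.

\smallskip
\emph{A local system.} The mapping class group acts transitively on the non-zero elements of $H^1(\Sigma_g;\F_2)$. We may therefore choose standard generators $x,y,z_1,\ldots,z_{2g-2}$ of $\pi_1(\Sigma_g)$, with the relation
$$[x,y][z_1,z_2]\cdots[z_{2g-3},z_{2g-2}]=1,$$
so that $\phi$ takes the value $1$ on $x$ and vanishes on the other generators. Let $K=\F_2(t_1,\ldots,t_{2g-2})$ be the field of rational functions in $2g-2$ variables. Consider the matrices
$$J=\begin{pmatrix} 0&1\\1&0\end{pmatrix}, \qquad D(\lambda)=\begin{pmatrix} \lambda&0\\0&\lambda^{-1}\end{pmatrix}, \quad \lambda \in K^*.$$
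The assignment
$$x \mapsto J, \qquad y \mapsto D(1), \qquad z_j \mapsto D(t_j)$$
respects the relation. It defines a local system $W$ of two-dimensional $K$-vector spaces on $\Sigma_g$. Its holonomy preserves the quadratic form $q(v)=v_1v_2$ and the non-degenerate bilinear form
$$\omega(v,w)=v_1w_2+v_2w_1.$$
Since $K$ has characteristic two, $\omega(v,v)=0$ for all $v$.

The matrix $D(t_1)$ does not have the eigenvalue $1$, so $W$ has neither invariants nor coinvariants. Hence $H_0(\Sigma_g;W)$ and $H_2(\Sigma_g;W)$ vanish, and the Euler characteristic gives
$$\dim_K H_1(\Sigma_g;W)=4g-4.$$
By Poincar\'e duality, $\omega$ induces a non-degenerate intersection form on $H_1(\Sigma_g;W)$. Cycles with disjoint supports are orthogonal for this form.

Now let $\gamma \in \Gamma$, viewed as a based loop. Since $\phi([\gamma])=1$ and $JD(\lambda)=D(\lambda^{-1})J$, its holonomy is of the form $D(\lambda_\gamma)J$, where $\lambda_\gamma$ is a Laurent monomial with the following property:
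\begin{equation}
\label{parity}
\text{the exponent of $t_j$ in $\lambda_\gamma$, modulo $2$, is the $z_j$-coordinate of $[\gamma]$.}
\end{equation}
The fixed vectors of this matrix are precisely the multiples of $(\lambda_\gamma,1)$. Therefore, the flat sections of $W$ along $\gamma$ are the multiples of a single section $v_\gamma$, with
$$q(v_\gamma)=\lambda_\gamma.$$
The curve $\gamma$ with coefficient $v_\gamma$ is a cycle. We denote its class by $w_\gamma \in H_1(\Sigma_g;W)$.

\smallskip
\emph{An isotropic subspace.} We extend the scalars of $E$ and $B$ to $K$, without changing the notation. The space
$$V=E \otimes H_1(\Sigma_g;W)=H_1(\Sigma_g;E \otimes W)$$
has dimension $r(4g-4)$. It carries a non-degenerate bilinear form, the tensor product of $B$ and the intersection form. Any two vectors $e_\gamma \otimes w_\gamma$ and $e_\delta \otimes w_\delta$ are orthogonal. Indeed, if $\gamma$ and $\delta$ cross, then the first factors are orthogonal. If they are disjoint, then the second factors are. The latter also holds for $\gamma=\delta$, since $\gamma$ can be pushed off itself. These vectors thus span a subspace of dimension at most
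$$\tfrac{1}{2}\dim_K V=r(2g-2).$$
It remains to show that they are linearly independent.

\smallskip
\emph{Squaring a relation.} Suppose that
$$\sum_{\gamma \in \Gamma} c_\gamma \, e_\gamma \otimes w_\gamma=0$$
with $c_\gamma \in K$. Then the corresponding cycle is the boundary of a $2$-chain~$f$. In concrete terms, $f$ assigns a flat section of $E \otimes W$ to every triangle. It jumps by $c_\gamma \, e_\gamma \otimes v_\gamma$ across the edges contained in $\gamma$, and does not jump across the edges contained in no curve.

In a local frame of $W$, we write $f=(f_1,f_2)$ with $f_1,f_2 \in E$, and set
$$Q(f)=B(f_1,f_2) \in K.$$
This expression is invariant under $J$ and $D(\lambda)$, so $Q(f)$ is an ordinary $2$-chain with coefficients in $K$. We will compute its boundary.

Fix $\gamma \in \Gamma$ and consider the $W$-valued $2$-chain
$$s=\big(B(e_\gamma,f_1),B(e_\gamma,f_2)\big).$$
A close parallel copy of $\gamma$ only crosses curves $\delta \in \Gamma$ with $i(\gamma,\delta)>0$. Across such a curve, $s$ jumps by $c_\delta B(e_\gamma,e_\delta)v_\delta=0$. Hence $s$ defines a flat section of $W$ along the parallel copy. This forces $s$ to be a multiple of $v_\gamma$ there, so that $\omega(s,v_\gamma)=0$. The jump of $Q(f)$ across an edge of $\gamma$ is therefore
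\begin{align*}
Q(f+c_\gamma \, e_\gamma \otimes v_\gamma)-Q(f) &= c_\gamma \, \omega(s,v_\gamma)+c_\gamma^2 \, B(e_\gamma,e_\gamma) \, q(v_\gamma) \\
&= c_\gamma^2 \lambda_\gamma.
\end{align*}
There is no jump across the edges contained in no curve. We conclude that the boundary of $Q(f)$ is the cycle $\sum c_\gamma^2\lambda_\gamma \gamma$, and hence
\begin{equation}
\label{square}
\sum_{\gamma \in \Gamma} c_\gamma^2 \lambda_\gamma \, [\gamma]=0 \quad \text{in } H_1(\Sigma_g;K).
\end{equation}

The squares in $K$ form the subfield $\F_2(t_1^2,\ldots,t_{2g-2}^2)$, over which the square-free monomials are linearly independent. The numbers $c_\gamma^2$ and the coordinates of the classes $[\gamma]$ lie in this subfield. Thus, if we group the terms of~\eqref{square} according to the parities of the exponents of $\lambda_\gamma$, every group sums to zero separately. By~\eqref{parity}, the classes within a group have the same $z_j$-coordinates. They also have the same $x$-coordinate, namely~$1$. As they are pairwise distinct, a group consists of a single class $h$, or of two classes $h$ and $h+[y]$. These are linearly independent, so all the coefficients $c_\gamma$ vanish.
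\end{proof}

In order to deduce the upper bound of Theorem~\ref{exact}, let $\Gamma$ be an odd system. We keep one curve for each class $h$ with $\phi(h)=1$ represented in $\Gamma$, and set
$$E=H_1(\Sigma_g;\F_2), \qquad B(h,h')=\phi(h)\phi(h')+h \cdot h', \qquad e_\gamma=[\gamma].$$
In the basis chosen above, the matrix of $B$ consists of one block $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $g-1$ blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so $B$ is non-degenerate. Moreover,
\begin{equation}
\label{gram}
B(e_\gamma,e_\delta) \equiv 1+i(\gamma,\delta) \pmod 2.
\end{equation}
This equals $1$ for $\gamma=\delta$. It equals $0$ for crossing curves, since $\Gamma$ is odd. Proposition~\ref{rank}, with $r=2g$, leaves us with at most $2g(2g-2)=4g(g-1)$ curves.

\section{Bounding the number of curves from above}
\label{curves}

An odd system may contain many curves of the same homology class. We will separate a definite proportion of them in a double cover.

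Let $\Gamma$ be an odd system on $\Sigma_g$. Curves of the same class have even intersection number, so they are disjoint. In particular, $\Gamma$ is finite and contains at most $3g-3$ separating curves. Let $m$ be the number of non-separating curves in $\Gamma$. We may assume $m>0$.

Consider the $k \geq 1$ curves of $\Gamma$ in a given class $h \neq 0$. A subset of these is null-homologous precisely if its cardinality is even. In other words, the edge cuts of the dual graph of this multicurve are precisely the even sets of edges, so the dual graph is a cycle. The $k$ curves thus cut $\Sigma_g$ into $k$ cyclically arranged pieces, with two boundary components each. Since the curves are pairwise non-isotopic and $g \geq 2$, none of the pieces is an annulus. Doing this separately for every class $h \neq 0$ represented in $\Gamma$, we obtain a total of $m$ pieces, all of positive genus.

Given $\psi \in H^1(\Sigma_g;\F_2)$, we call a piece $R$ associated with the class $h$ \emph{good} if $\psi(h)=0$ and the restriction of $\psi$ to $R$ is non-zero. The piece $R$ contains two curves $a,b$ crossing once, and the classes $h,[a],[b]$ are linearly independent. For a uniformly random $\psi$, it is therefore good with probability at least $\frac{1}{2}\cdot\frac{3}{4}$. We fix a class $\psi$, necessarily non-zero, with at least $\frac{3}{8}m$ good pieces. Let
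$$\Sigma_{2g-1} \to \Sigma_g$$
be the corresponding double cover.

Suppose that $j \geq 1$ of the pieces associated with $h$ are good. For each of them, we select the curve following it in the cyclic order. These $j$ curves cut $\Sigma_g$ into $j$ parts. Each part contains a good piece, so its preimage is connected. Since $\psi(h)=0$, each selected curve has two lifts. The dual graph of these $2j$ lifts is a cycle of length $j$ with all edges doubled, which cannot be disconnected by removing one or two edges. The $2j$ lifts therefore represent pairwise distinct non-zero classes in $H_1(\Sigma_{2g-1};\F_2)$. All of these project to $h$, so they also differ from the classes obtained for other values of $h$.

Altogether, we find at least $\frac{3}{4}m$ curves on $\Sigma_{2g-1}$ with pairwise distinct non-zero classes. By averaging once more, some $\phi \in H^1(\Sigma_{2g-1};\F_2)$ takes the value $1$ on at least $\frac{3}{8}m$ of them. We apply Proposition~\ref{rank} to these curves, using the homology of the base surface:
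$$E=\F_2 \oplus H_1(\Sigma_g;\F_2), \qquad B\big((u,h),(u',h')\big)=uu'+h \cdot h'.$$
To a lift of $\gamma$, we assign the vector $e_\gamma=(1,[\gamma])$. Then~\eqref{gram} holds again. Since crossing lifts project to crossing curves, the hypotheses are satisfied, with $r=2g+1$. This yields
$$\tfrac{3}{8}m \leq (2g+1)(4g-4),$$
and finally
$$\#\Gamma \leq \tfrac{32}{3}(2g+1)(g-1)+3g-3 < \tfrac{64}{3}g^2 < 22g^2.$$

\section{Extremal families of curves}
\label{families}

We assemble the surface $\Sigma_g$ from two discs and an annulus. Let $C=\R/2g\Z$, let $D^+$ and $D^-$ be two round discs with boundary $C$, and let $A=C \times [0,1]$. We refer to $C \times \{0\}$ and $C \times \{1\}$ as the bottom and the top of $A$. Over each of the $2g$ intervals $I_j=[j,j+1] \subset C$, we glue the four boundary circles in pairs, by the identity of $I_j$:

\begin{enumerate}
\item For even $j$, we glue $\partial D^+$ to the top and $\partial D^-$ to the bottom.
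\item For odd $j$, we glue $\partial D^+$ to $\partial D^-$ and the top to the bottom.
\end{enumerate}

The boundary circles turn into a graph with $4g$ edges and $2g$ vertices, one for each integer point of $C$. Four sectors meet at every vertex, in the cyclic order
\begin{equation}
\label{sectors}
D^+, \quad \text{top}, \quad \text{bottom}, \quad D^-.
\end{equation}
The result is a closed connected surface of Euler characteristic $2g-4g+2$. It is orientable: we orient the three parts so that $\partial D^+$ and the bottom run along $C$ in the positive direction, while $\partial D^-$ and the top run in the negative direction. Hence this surface is $\Sigma_g$.

Let $M=\frac{1}{2}+2\Z$ be the set of midpoints of the even intervals. We define a simple closed curve $\gamma(s,t)$ for all numbers $s<t<s+2g$, one of which lies in $\Z$ and the other in $M$, considered up to simultaneous translation by $2g\Z$. The curve consists of the straight segment from $(s,0)$ to $(t,1)$, projected to $A$, and of the chord with endpoints $s$ and $t$ in one of the two discs. We use the disc $D^+$ if $t \in M$, and the disc $D^-$ if $s \in M$. By the first gluing rule, the segment and the chord do form a closed curve. It meets the graph in one vertex and in the midpoint of one edge.

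Two distinct curves $\gamma(s,t)$ and $\gamma(s',t')$ have at most one point in common. To see this, view $[s,t]$ and $[s',t']$ as proper arcs of $C$, and call them nested if one lies in the interior of the other. The two segments meet in the interior of $A$ precisely if the arcs are nested, and then they do so once. Outside the interior of $A$, there are two cases:

\begin{enumerate}
\item If the curves use the same disc, their chords are distinct. They have at most one point in common, endpoints included, and none if the arcs are nested.
\item If the curves use different discs, they pass through the midpoints of different edges, so they can only share their vertex. In that case, the arcs have a common endpoint and are not nested.
\end{enumerate}

We are left with counting the homology classes of these curves. For odd $j$, let $\delta_j$ be the closed curve formed by the two edges over $I_j$, and let $\nu_j$ be the closed curve $\{j+\frac{1}{2}\} \times [0,1]$. At its vertex, $\gamma(s,t)$ passes between two opposite sectors of~\eqref{sectors}. At both endpoints of $I_j$, the curve $\delta_j$ separates the first two sectors from the last two. Therefore,
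\begin{align*}
[\gamma(s,t)] \cdot [\delta_j]=1 \ &\iff \ \text{the vertex of $\gamma(s,t)$ is an endpoint of $I_j$,}\\
[\gamma(s,t)] \cdot [\nu_j]=1 \ &\iff \ I_j \subset [s,t].
\end{align*}
The class of $\gamma(s,t)$ thus determines the odd interval containing its vertex, as well as the set of odd intervals contained in the arc $[s,t]$.

Let us fix the odd interval containing the vertex. By symmetry, we may assume it is $I_{-1}$. The other odd intervals form the list $I_1,I_3,\ldots,I_{2g-3}$. For $0 \leq k \leq g-1$, the arcs
$$[0,\,2k+\tfrac{1}{2}] \qquad \text{and} \qquad [2g-2k-\tfrac{3}{2},\,2g-1]$$
contain exactly the first $k$ and the last $k$ members of this list, respectively, and do not contain $I_{-1}$. The arcs
$$[-1,\,2k+\tfrac{1}{2}] \qquad \text{and} \qquad [2g-2k-\tfrac{3}{2},\,2g]$$
contain the same members of the list, together with $I_{-1}$. A list of length $g-1 \geq 1$ has $2g-2$ distinct initial or final segments, including the empty and the full one. We obtain $2(2g-2)$ distinct classes for each of the $g$ odd intervals, hence $4g(g-1)$ classes in total.

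Every curve $\gamma(s,t)$ crosses the core of $A$ exactly once. The class $\phi$ dual to this core therefore takes the value $1$ on all of them. Choosing one curve in each of the $4g(g-1)$ homology classes, we obtain a $1$-system attaining the bound of Theorem~\ref{exact} for this particular $\phi$. Its images under the mapping class group do the same for all non-zero $\phi$. This completes the proof of both theorems.

\begin{Rem}
The class $\phi$ cannot be omitted from Proposition~\ref{rank}. Indeed, a pants decomposition with a $3$-edge-connected dual graph consists of $3g-3$ curves with pairwise distinct non-zero classes, and satisfies the remaining hypotheses with $r=1$. Removing the factor two lost by averaging over $\phi$ would therefore require more information on the vectors $e_\gamma$.
\end{Rem}

In view of Theorem~\ref{exact}, it is natural to wonder whether the lower bound of Theorem~\ref{quadratic} is asymptotically correct. A positive answer would also settle the asymptotics of $1$-systems.

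\begin{question}
Is it true that $\displaystyle{\lim_{g \to \infty} \frac{\Odd(g)}{g^2}=4}$?
\end{question}

\end{document}
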